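# Brooks' theorem for local arc-connectivity two, and a disproof of the directed Gyárfás–Sumner conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle a main open problem from each of the two principal parts of Aubian's thesis *Colouring digraphs*. First, we characterise the digraphs with maximum local arc-connectivity 2 and dichromatic number 3. This completes the Brooks-type theorem of Aboulker, Aubian and Charbit. Second, we disprove the Aboulker–Charbit–Naserasr conjecture that forbidding an induced oriented forest bounds the dichromatic number in terms of the clique number. It fails for the directed path on six vertices, and among triangle-free graphs it fails for the directed path on ten vertices.

## 1. Known results and new results

The dichromatic number $\vec\chi(D)$ is the least number of vertex colours needed so that no directed cycle is monochromatic. A digon is a pair of arcs $[x,y]=\{xy,yx\}$, and an oriented graph is a digraph without digons. We write $\omega(D)$ for the clique number of the underlying graph and $\vec P_k$ for the directed path on $k$ vertices. A digraph is $F$-free if it has no induced copy of $F$.

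### Local arc-connectivity

Let $\lambda(x,y)$ be the maximum number of arc-disjoint dipaths from $x$ to $y$, and let $\lambda(D)=\max_{x\ne y}\lambda(x,y)$. Neumann-Lara [12] proved that $\vec\chi(D)\le\lambda(D)+1$. Call $D$ *$k$-extremal* if it is strong and 2-connected and $\vec\chi(D)=\lambda(D)+1=k+1$.

Aboulker, Aubian and Charbit ([2], [1, Chapter 4]) characterised the $k$-extremal digraphs for $k=1$ and $k\ge3$, and left $k=2$ open. The hypergraph analogue was solved for $k\ge3$ by Schweser, Stiebitz and Toft [13], and recently for $k=2$ by Yue [14]. Hypergraph results do not transfer directly, because a digraph and its hypergraph of cycles can have different connectivities [1, §4.7].

We use two operations.

* **Directed Hajós join.** Let $D_1,D_2$ share exactly one vertex $a$, with $ta\in A(D_1)$ and $au\in A(D_2)$. Delete these two arcs from $D_1\cup D_2$ and add $tu$.
* **2-Hajós tree join.** Take a plane tree with at least two edges. Label each edge *odd* or *even*, so that every leaf-to-leaf path has an even number of odd edges. Replace each odd edge by a digon. Replace each even edge $pq$ by $D_{pq}-[p,q]$, where the factor $D_{pq}$ contains $[p,q]$ and its other vertices are new. Add a directed cycle through the leaves in their cyclic order.

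Let $\mathcal H_2$ be the smallest class that contains the symmetric odd cycles and is closed under both operations.

**Theorem A.** *A digraph is 2-extremal if and only if it belongs to $\mathcal H_2$. Hence a digraph with $\lambda(D)=2$ has $\vec\chi(D)=3$ if and only if some block of a strong component belongs to $\mathcal H_2$.*

With [2], this determines all digraphs with $\vec\chi=\lambda+1$. Theorem A was conjectured in the revised version of [2]. The thesis conjectures a smaller class, which Section 7 shows to be insufficient.

### Induced oriented forests

Aboulker, Charbit and Naserasr ([4], [1, Chapter 5]) conjectured that for every oriented forest $F$, the $F$-free oriented graphs have $\vec\chi$ bounded by a function of $\omega$. The following was known.

* The conjecture holds for oriented stars [8] and for all orientations of $P_4$ [8, 9].
* Triangle-free $\vec P_6$-free oriented graphs have $\vec\chi\le382$ ([3], [1, Chapter 9]). Chen and Hou improved this to 178 (see [11]).
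* The triangle-free case holds for most oriented trees on five vertices [11].

A companion conjecture about heroes and star forests was refuted in [1] (see also [5]), by examples of unbounded clique number.

**Theorem B.** *Each of the following classes of oriented graphs has unbounded dichromatic number:*

1. *the $\vec P_6$-free oriented graphs with $\omega\le4$;*
2. *the $\vec P_7$-free oriented graphs with $\omega\le3$;*
3. *the triangle-free $\vec P_{10}$-free oriented graphs;*
4. *the triangle-free $F$-free oriented graphs, where $F$ is the six-vertex tree with arcs $ay,by,cy,aa',bb'$.*

So the conjecture is false. Part 1 shows that "triangle-free" cannot be weakened to "$K_5$-free" in the theorem of [3]. Part 3 answers the question of Cook et al. [9] whether some oriented path fails in the triangle-free case.

The proofs of Theorems A and B are independent. We begin with the shorter one.

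## 2. Proof of Theorem B

Joining vertices of an oriented Zykov graph according to their distance modulo $q$ is an idea of Kierstead and Trotter [10]. Carbonero, Hompe, Moore and Spirkl [7] also reversed some arcs to force large dichromatic number. We apply these ideas to short dipaths of the Zykov graph rather than to its vertices.

Let $Z_1$ be a single vertex. To form $Z_{n+1}$, take $n$ disjoint copies of $Z_n$. For each choice of one vertex from every copy, add a new vertex with arcs to the chosen vertices. By induction, $Z_n$ is acyclic and has at most one dipath between any two vertices. Also $\chi(Z_n)\ge n$: in an $n$-colouring of $Z_{n+1}$, every copy would use all the colours, so some new vertex would see all of them.

Put $Z=Z_n$. Let $\rho(a,b)\ge0$ be the length of the dipath from $a$ to $b$ in $Z$. Any assertion about $\rho(a,b)$ includes the assertion that this dipath exists. Whenever the right side is defined,
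$$\rho(a,c)=\rho(a,b)+\rho(b,c).$$

For $m\ge1$, let $V_m$ be the set of dipaths $x=(x_0,\dots,x_m)$ of $Z$. Say that $y$ is a *shift* of $x$ if $y_i=x_{i+1}$ for $0\le i<m$. Let $S_m$ be the acyclic digraph on $V_m$ with an arc from each $x$ to each of its shifts.

The digraph $S_m$ is the $m$-th iterated line digraph of $Z$. A $c$-colouring of a line digraph gives a $2^c$-colouring of the original digraph: colour each vertex by the set of colours on its entering arcs. Hence, for fixed $m$, we have $\chi(S_m)\to\infty$ as $n\to\infty$.

**Lemma 1.** *Let $D$ be a digraph on $V_m$.*

(a) *Fix $i$ and $q$. Suppose that for all adjacent $x,y$, one of $\rho(x_i,y_i)$ and $\rho(y_i,x_i)$ is defined and not divisible by $q$. Then $\omega(D)\le q$.*

(b) *Suppose that the vertex set of every $r$-arc dipath of $S_m$ contains a directed cycle of $D$. Then $\vec\chi(D)\ge\chi(S_m)/r$.*

*Proof.* (a) The $i$-th coordinates of a clique are distinct and totally ordered by reachability. Their distances from the first one are distinct modulo $q$.

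(b) An acyclic set of $D$ induces in $S_m$ an acyclic digraph with no $r$-arc dipath. Colouring each vertex by the length of a longest dipath ending there properly $r$-colours its underlying graph. ∎

### Part 1

Define two relations on $V_3$:
$$O(x,y):\ \rho(x_2,y_1)\text{ is even};\qquad E(x,y):\ \rho(x_2,y_0)\equiv\rho(x_3,y_1)\equiv0\pmod4.$$
In the first case $\rho(x_1,y_1)$ is odd, and in the second it is $2$ modulo $4$. So at most one of $O(x,y),E(x,y),O(y,x),E(y,x)$ holds. If $y$ is a shift of $x$, then $O(x,y)$ holds.

Define an oriented graph $D$ with three types of arcs.

* Type $d$: $y\to x$ when $y$ is a shift of $x$.
* Type $o$: $x\to y$ when $O(x,y)$ holds and $y$ is not a shift of $x$.
* Type $e$: $x\to y$ when $E(x,y)$ holds.

Every pair related by $O$ or $E$ is adjacent. By Lemma 1(a), $\omega(D)\le4$.

An arc $x\to y$ of type $d$ satisfies $y_{i+1}=x_i$. The table shows that a dipath $x\to y\to z$ or $x\to y\to z\to w$ with any of the listed type sequences has adjacent ends.

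| Types | Computation | Conclusion |
|---|---|---|
| $dd$ | $z_2=x_0$ and $z_3=x_1$ | $E(z,x)$ |
| $de$ | $\rho(x_2,z_1)=\rho(y_3,z_1)$ | $O(x,z)$ |
| $ed$ | $\rho(x_2,z_1)=\rho(x_2,y_0)$ | $O(x,z)$ |
| $eo$ | $\rho(x_2,z_1)=\rho(x_2,y_0)+2+\rho(y_2,z_1)$ | $O(x,z)$ |
| $oe$ | $\rho(x_2,z_1)=\rho(x_2,y_1)+2+\rho(y_3,z_1)$ | $O(x,z)$ |
| $odo$ | $\rho(x_2,w_1)=\rho(x_2,y_1)+\rho(z_2,w_1)$ | $O(x,w)$ |
| $ooo$ | $\rho(x_2,w_1)=\rho(x_2,y_1)+1+\rho(y_2,z_1)+1+\rho(z_2,w_1)$ | $O(x,w)$ |
| $eee$ | $\rho(x_{i+2},w_i)=\rho(x_{i+2},y_i)+2+\rho(y_{i+2},z_i)+2+\rho(z_{i+2},w_i)$, $i=0,1$ | $E(x,w)$ |

Consider an induced dipath. If it has an arc of type $e$, then all its arcs have type $e$, and it has at most two arcs. Otherwise, since $dd$ and $odo$ are excluded, only its first and last arcs can have type $d$. Since $ooo$ is excluded, it has at most four arcs. Thus $D$ is $\vec P_6$-free.

By the first row, every 2-arc dipath of $S_3$ spans a directed triangle of $D$. So $\vec\chi(D)\ge\chi(S_3)/2\to\infty$.

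### Parts 2 and 3

Take $(q,m)=(3,1)$ for Part 2 and $(q,m)=(2,2)$ for Part 3. Define $D$ on $V_m$ with two types of arcs.

* Type $d$: $y\to x$ when $y$ is a shift of $x$.
* Type $u$: $x\to y$ when $\rho(x_m,y_0)\ge1$ and the *height* $\rho(x_0,y_0)$ is not divisible by $q$.

The distance between the 0-th coordinates is $1$ for type $d$ and at least $2$ for type $u$. As $Z$ is acyclic, $D$ is an oriented graph. By Lemma 1(a), $\omega(D)\le q$.

Suppose $m+1$ consecutive arcs of type $d$ lead from $x$ to $z$. Then $\rho(z_m,x_0)=1$ and $\rho(z_0,x_0)=m+1$, which is not divisible by $q$. So $z\to x$ closes a directed cycle. Therefore $\vec\chi(D)\ge\chi(S_m)/(m+1)\to\infty$, and an induced dipath has at most $m$ consecutive arcs of type $d$.

Suppose an induced dipath has three arcs of type $u$. It then has a subpath of type $u\,d^i\,u\,d^j\,u$ with $0\le i,j\le m$. Let the three heights be $s_1,s_2,s_3$.

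If $i\le m$ arcs of type $d$ lead from $y$ to $y'$, then $y_0=y'_i$, so $\rho(y_0,y'_m)=m-i$. Consequently, for any subpath from $x$ to $z$ that begins and ends with type $u$, we have $\rho(x_m,z_0)\ge1$. Moreover, $\rho(x_0,z_0)$ is the sum of the heights on that subpath minus its number of arcs of type $d$. Since there are no chords,
$$s_1-i+s_2\equiv s_2-j+s_3\equiv s_1-i+s_2-j+s_3\equiv0\pmod q.$$
This gives $s_2\equiv0\pmod q$, a contradiction.

So induced dipaths have at most $3m+2$ arcs. Thus $D$ is $\vec P_7$-free when $m=1$ and $\vec P_{10}$-free when $m=2$.

### Part 4

On $V_4$, put $x\to y$ if and only if $x_1\in\{y_0,y_4\}$. Such an arc has $\rho(x_1,y_1)=1$ or $\rho(y_1,x_1)=3$. Hence there are no loops or digons, and Lemma 1(a) shows that there are no triangles.

Every arc of $S_4$ is an arc of this digraph. If $w$ is obtained from $x$ by three shifts, then $w_1=x_4$, so $w\to x$. The dichromatic number is therefore at least $\chi(S_4)/3\to\infty$.

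The out-neighbourhood of $x$ depends only on $x_1$. So among any three in-neighbours of a vertex $y$, two have the same out-neighbourhood. In $F$, the in-neighbours $a,b,c$ of $y$ have distinct out-neighbourhoods. Thus $F$ is not induced. ∎

## 3. Preliminaries for Theorem A

From now on, *extremal* means 2-extremal, and *cycle* means directed cycle, possibly a digon. Paths (as opposed to dipaths), components, cutvertices and blocks refer to the underlying multigraph. Auxiliary digraphs may have parallel arcs but no loops. A digraph is *balanced* if every in-degree equals the corresponding out-degree. A connected balanced digraph has an Euler tour and is strong.

A *colouring* is a map from the vertices to $\mathbb Z_2$. It is *proper* if no cycle is monochromatic. To *flip* a vertex set is to add 1 to its colours. A digraph is *critical* if it has no proper colouring but all its proper subdigraphs do.

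We use three known results.

* **(F1)** An extremal digraph is balanced and critical, and $\lambda(x,y)=2$ for all $x\ne y$ [1, §4.3]. Conversely, critical digraphs are strong and 2-connected and have no parallel arcs, so a critical digraph with $\lambda\le2$ is extremal.
* **(F2)** A directed Hajós join is extremal if and only if both factors are. If $D$ is extremal and deleting one arc creates a cutvertex, then $D$ is a directed Hajós join [1, §4.4].
* **(F3)** In a critical digraph, consider the subdigraph induced by the vertices of in- and out-degree 2. Each of its blocks is a single arc, a cycle, a symmetric odd cycle or a symmetric complete graph [6].

By (F2), an extremal digraph $D$ that is not a directed Hajós join satisfies:

> $(*)$ For every vertex $a$ and every partition of $V(D)-a$ into two nonempty sets, at least two arcs join the two sets.

*Shortcutting* replaces a directed trail from $x$ to $y\ne x$ by an arc $xy$. It never increases $\lambda$.

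**Lemma 2.** *Let $G$ be connected and balanced with $\lambda(G)\le2$. If $K\subseteq G$ is extremal, then every component of $G-A(K)$ contains exactly one vertex of $K$. In particular, if $G$ has no cutvertex and no proper colouring, then $G$ is extremal.*

*Proof.* Every component meets $K$, since $G$ is connected. It is balanced, hence strong. If it contained two vertices $x,y$ of $K$, then $\lambda_G(x,y)\ge3$.

For the last statement, take a critical $K\subseteq G$. As $G$ has no cutvertex, all components of $G-A(K)$ are single vertices. So $G=K$. ∎

A *tight cut* of an extremal digraph is a bipartition of its vertices with exactly two arcs in each direction. By (F1) and Menger's theorem, any two vertices are separated by a tight cut. Both sides of a tight cut induce connected digraphs, since at least two arcs leave each of their components.

The next lemma refines the monochromatic/rainbow lemma of [1, §4.2].

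**Lemma 3.** *The sides of a tight cut can be named $M,R$, and its arcs $t_iu_i$ and $v_iw_i$ $(i=1,2)$, with $t_i,w_i\in M$ and $u_i,v_i\in R$, so that:*

(a) *$D[R]$ has vertex-disjoint dipaths from $u_1$ to $v_1$ and from $u_2$ to $v_2$;*

(b) *every proper colouring of $D[M]$ has monochromatic dipaths from $w_1$ to $t_1$ and from $w_2$ to $t_2$, both of the same colour.*

*These dipaths may have length zero.*

*Proof.* Colour both sides properly. Consider the resulting colouring of $D$ and the one obtained by flipping one side. Each has a monochromatic cycle, which must cross the cut in both directions. Each cut arc is monochromatic in exactly one of the two colourings. Hence each of the two cycles uses exactly one arc in each direction, and they use different cut arcs.

The cycles leave two monochromatic dipaths on each side. In the original colouring, these have equal colours on one side, which we call $M$, and different colours on the other, which we call $R$. Label the cut arcs according to the two cycles. This gives (a).

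Now keep the colouring of $R$ and repeat the argument with any proper colouring of $D[M]$. The colours in $R$ force a monochromatic cycle through $t_iu_i$ to return through $v_iw_i$. The two dipaths in $R$ again have different colours, so the two in $M$ have the same colour. ∎

## 4. Decomposing an extremal digraph

A *wheel* is a cycle together with one further vertex joined to all its vertices by digons.

A *joint* of $D$ consists of a number $\varepsilon\in\mathbb Z_2$ and a decomposition
$$D=G_1\cup G_2+tu+vw,\qquad V(G_1)\cap V(G_2)=\{a\},$$
where $t,w\in V(G_1)-a$ and $u,v\in V(G_2)-a$, such that:

* **(J1)** every proper colouring $\varphi$ of $G_1$ has a dipath from $w$ to $t$ entirely of colour $\varphi(a)+\varepsilon$;
* **(J2)** if $\varepsilon=1$, then each $G_i$ has at least three vertices.

We allow $t=w$ and $u=v$. The case $\varepsilon=0$ corresponds to the bijoin of [2]. The case $\varepsilon=1$ is specific to two colours.

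**Lemma 4.** *An extremal digraph $D$ that is neither a wheel nor a directed Hajós join has a joint.*

*Proof.* **Case 1: some tight cut has at least two vertices on each side.** Use the notation of Lemma 3. We find sets $S,Q$ with $S\cup Q=M$ and $S\cap Q=\{a\}$, with $t_1,w_1\in S$ and $t_2,w_2\in Q$, and with no arc between $S-a$ and $Q-a$.

If $t_i=w_i$ for some $i$, assume $i=2$ and take $a=t_2$, $Q=\{a\}$ and $S=M$.

Otherwise, let $G=D[M]+t_1w_1+t_2w_2$. It is connected and balanced, and $\lambda(G)\le2$ by Lemma 3(a) and shortcutting. By Lemma 3(b), $D[M]+t_1w_1$ contains a critical digraph $K$, which must use the new arc $t_1w_1$. Let $Q$ be the vertex set of the component of $G-A(K)$ containing the new arc $t_2w_2$. By Lemma 2, $Q$ contains exactly one vertex $a$ of $K$. Take $S=(M\setminus Q)\cup\{a\}$. Then $S\supseteq V(K)$, so $|S|\ge3$.

In both situations, fix a proper colouring $\psi$ of $D[Q]$ and put $\varepsilon=\psi(t_2)-\psi(a)$. Set $G_1=D[S]$ and $G_2=D[Q\cup R]$. Only $t_1u_1$ and $v_1w_1$ can join $S-a$ to $(Q\cup R)-a$. By $(*)$ both do, so $t_1,w_1\ne a$.

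Any proper colouring of $G_1$ combines with $\psi$ or its flip to give a proper colouring of $D[M]$. A dipath of $D[M]$ from $w_1$ to $t_1$ stays in $S$, so Lemma 3(b) gives (J1). If $\varepsilon=1$, then $Q\neq\{a\}$, so $|S|\ge3$. As $|Q\cup R|\ge3$, (J2) holds.

**Case 2: every tight cut has a side of size one.** Then all vertices except possibly one, $h$, have in- and out-degree 2. If $h$ does too, then $D$ is a symmetric odd cycle by (F3). The case assumption makes it a triangle, which is a wheel.

So (F3) applies to the connected digraph $L=D-h$. Let $B$ be an end-block of $L$. It is not a symmetric odd cycle or a symmetric complete graph on at least three vertices, since it would then be a component of $D$. A vertex of $B$ that is not a cutvertex of $L$ has four incident arcs, at most two of which are incident with $h$. Hence $B$ is a cycle, and every such vertex is joined to $h$ by a digon.

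As $D$ is not a wheel, $B$ contains a cutvertex $c$ of $L$. Let $cu$ and $vc$ be the two arcs at $c$ outside $B$. By $(*)$, $u,v\notin V(B)\cup\{h\}$.

Put $G_1=D[V(B)\cup\{h\}]$ and $G_2=D-V(B)$. A proper colouring of $G_1$ gives all of $B-c$ the colour opposite to $h$, and therefore gives $c$ the colour of $h$. This is a joint with $a=h$, $t=w=c$ and $\varepsilon=0$. ∎

The *factors* of a joint are defined as follows. If $\varepsilon=0$, put $b_1=b_2=a$. If $\varepsilon=1$, add to each $G_i$ a new vertex $b_i$ and the digon $[a,b_i]$. Then form $D_1$ by adding the arcs $tb_1,b_1w$ on the $G_1$ side, and $D_2$ by adding the arcs $vb_2,b_2u$ on the $G_2$ side.

**Lemma 5.** *If $D$ is extremal and is not a directed Hajós join, then the factors of any joint are extremal and have fewer vertices than $D$.*

*Proof.* The factors are balanced, and they are smaller than $D$ by the definition of a joint. We check the other hypotheses of Lemma 2.

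*Connectivity.* By $(*)$, each $G_i-a$ is connected. So is $G_i$, since otherwise only one arc of $D$ would leave $V(G_i)-a$. Hence neither $a$ nor $b_i$ is a cutvertex of $D_i$. For any other $x\in V(G_1)$, each component of $G_1-x$ contains one of $a,t,w$, because $D-x$ is connected. These components are joined through $b_1$. So $D_1$ has no cutvertex, and the same argument applies to $D_2$.

*The bound $\lambda\le2$.* The digraph $G_2$ has an Euler trail from $u$ to $v$, which visits $a$. Extend it by $tu$ and $vw$, split it at $a$, and shortcut both parts. This shows that $\lambda(G_1+ta+aw)\le2$, which is the required bound when $\varepsilon=0$.

If $\varepsilon=1$, then $b_1$ has in- and out-degree 2, which handles pairs containing $b_1$. For other pairs, identifying $b_1$ with $a$ turns arc-disjoint dipaths of $D_1$ into arc-disjoint directed walks of $G_1+ta+aw$. The argument for $D_2$ is the same.

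*No proper colouring.* A proper colouring $\varphi$ of $D_1$ would satisfy $\varphi(b_1)=\varphi(a)+\varepsilon$. Then (J1) gives a monochromatic closed directed walk, a contradiction.

Suppose $\psi$ is a proper colouring of $D_2$. Combine it with a proper colouring of $G_1$ that agrees at $a$. Some cycle of $D$ is monochromatic, and it must use $tu$ or $vw$. By (J1), its colour is $\psi(a)+\varepsilon=\psi(b_2)$. In particular, it avoids $a$ if $\varepsilon=1$. Mapping its vertices in $G_1$ to $b_2$ gives a nontrivial monochromatic closed directed walk in $D_2$, a contradiction. ∎

## 5. Cells

A *cell decomposition* of $D$ is a partition of $A(D)$ into cycles, called *cells*, with the following properties.

* **(C1)** Every colouring of $D$ makes some cell monochromatic.
* **(C2)** For each cell $C$ and distinct $x,y,z\in V(C)$, some vertex lies on every path of $D-A(C)$ joining two of $x,y,z$. We call such a vertex a *median*. It may be one of $x,y,z$.

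**Lemma 6.** *Let $C$ be a cell in a cell decomposition of an extremal digraph $D$. Then $H=D-A(C)$ is connected, and some colouring of $D$ has $C$ as its only monochromatic cycle. Every digon of $D$ is a cell.*

*Proof.* Take a proper colouring $\varphi$ of $H$. By (C1), $C$ is monochromatic. Every component of $H$ meets $C$. If there were two components, flipping one would contradict (C1). So $H$ is connected.

Let $x,y\in V(C)$ be distinct, and take a tight cut separating them. Both $C$ and $H$ cross it in each direction, so each has exactly two arcs in the cut. Flip one side. Now $C$ is not monochromatic, so by (C1) another cell crossing the cut is. That cell contains both cut arcs of $H$. Hence neither of these arcs is monochromatic under $\varphi$.

Thus no $\varphi$-monochromatic path of $H$ joins two distinct vertices of $C$. A monochromatic cycle other than $C$ would contain such a path, so there is none.

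Finally, if one arc of a digon lies in $C$, then the digon is $\varphi$-monochromatic and so equals $C$. ∎

**Proposition 7.** *Every extremal digraph $D$ has a cell decomposition.*

*Proof.* We use induction on the number of vertices. For a wheel, take the rim and the spoke digons. The hub is a median for the rim.

Otherwise, by (F2) and Lemmas 4 and 5, $D$ has two smaller extremal factors $D_1,D_2$, from a directed Hajós join or from a joint. Fix cell decompositions of both. We first merge a cell $C_1$ of $D_1$ and a cell $C_2$ of $D_2$ into a cycle $C$ of $D$.

*Directed Hajós join.* Write $D_1=G_1+ta$ and $D_2=G_2+au$, and put $\varepsilon=0$ and $b_1=b_2=a$. Let $C_1$ and $C_2$ be the cells containing $ta$ and $au$. Set $C=(C_1-ta)\cup(C_2-au)+tu$.

*Joint with $\varepsilon=1$.* The digon $[a,b_i]$ is a cell. So the other two arcs at $b_i$ lie in one cell $C_i$. Moreover $a\notin V(C_i)$, because $C_i$ is the only monochromatic cycle in some colouring.

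*Joint with $\varepsilon=0$.* Let $C_1$ and $C_2$ be the cells containing $ta$ and $au$. Choose colourings of $D_1$ and $D_2$ that agree at $a$ and whose only monochromatic cycles are $C_1$ and $C_2$. They are proper on $G_1$ and $G_2$. By (J1), $aw$ lies on a monochromatic closed directed walk of $D_1$, so $aw\in A(C_1)$.

The combined colouring of $D$ has a monochromatic cycle, which uses $tu$ or $vw$. If it used only one of them, its part in $G_1$ would give a monochromatic cycle of $D_1$ containing only one of $ta,aw$. That is impossible, so it uses both. Mapping $V(G_1)$ to $a$ gives a monochromatic closed directed walk of $D_2$ through $va$. Hence $va\in A(C_2)$.

For both kinds of joint, it follows that $C=(C_1-b_1)\cup(C_2-b_2)+tu+vw$ is a cycle.

In all three cases, let $H_i$ be $D_i-A(C_i)$, with $b_i$ deleted if $\varepsilon=1$. Then $D-A(C)=H_1\cup H_2$, and $H_1,H_2$ meet only in $a$. The cells of $D$ will be $C$ and the cells contained in $H_1$ or $H_2$.

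*Proof of (C1).* Suppose a colouring $\varphi$ makes no cell in $H_1\cup H_2$ monochromatic. Put $\varphi(b_i)=\varphi(a)+\varepsilon$. By (C1) in $D_i$, each $C_i$ is monochromatic of this colour. Hence $C$ is monochromatic.

*Proof of (C2) for $C$.* Put $X_i=V(C_i)-b_i$, so that $V(C)\subseteq X_1\cup X_2\cup\{a\}$. If neither $X_i$ contains two of $x,y,z$, then $a$ is a median.

Otherwise, assume $x,y\in X_1$. Let $z'=z$ if $z\in X_1$, and $z'=b_1$ if not. Take a median $m$ of $x,y,z'$ for $C_1$. It lies on a path from $x$ to $y$ in $D_1-A(C_1)$, so $m\in V(H_1)$.

A path of $H_1\cup H_2$ between vertices of $X_1$ stays in $H_1$. A path from $x$ or $y$ to a vertex $z\notin X_1$ begins with a path to $a$ in $H_1$, which extends to $b_1$ in $D_1-A(C_1)$. So $m$ is a median of $x,y,z$.

*Proof of (C2) for another cell $C'$.* Assume $C'\subseteq H_1$, and let $m$ be a median of $x,y,z\in V(C')$ in $D_1-A(C')$.

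If $\varepsilon=1$, deleting $b_1$ from this connected digraph leaves at most two components, because its neighbours $t,w$ are joined by $C_1-b_1$. Two of $x,y,z$ then share a component, so $m\ne b_1$. Thus $m\in V(G_1)$ in every case.

Suppose a path of $D-A(C')$ joins two of $x,y,z$ and avoids $m$. Each excursion outside $G_1$ joins two of $a,t,w$, or joins $a$ and $t$ in the Hajós case. Reroute an excursion with end $a$ through $b_1$. Reroute an excursion with ends $t,w$ through the connected graph $C_1-m$. This gives a walk in $D_1-A(C')$ with the same ends that avoids $m$, a contradiction. ∎

## 6. Proof of Theorem A

### Every extremal digraph lies in $\mathcal H_2$

We use induction on the number of vertices. By (F2), we may assume that $D$ is not a directed Hajós join, so $(*)$ holds. Fix a cell decomposition.

In Steps 1–3, $C$ is an arbitrary cell and $H=D-A(C)$. Each block of $H$ is a union of cells, so it is balanced and strong. Call a vertex a *terminal* if it lies on $C$ or is a cutvertex of $H$.

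**Step 1: every block $B$ of $H$ has exactly two terminals.**

All arcs of $D$ at a non-terminal of $B$ lie in $B$. If $B$ had at most one terminal, then some vertex of $C$ would lie outside $B$, and $D$ would not be 2-connected.

For $x\in V(B)$, let $H_x$ be the component of $H-A(B)$ containing $x$. These components are pairwise disjoint. If $x$ is a terminal, then $H_x$ meets $C$, since otherwise $x$ would be a cutvertex of $D$.

Suppose $B$ has three terminals $x,y,z$, and choose a vertex of $C$ in each of $H_x,H_y,H_z$. Any vertex $m$ misses two of these components, and $B-m$ is connected. So the three chosen vertices have no median, contradicting (C2). This proves Step 1.

Consequently, the terminals form a tree $T$ with one edge for each block of $H$. All leaves of $T$ lie on $C$.

**Step 2: $C$ visits exactly the leaves of $T$, in the order of a plane embedding.**

We claim that for each edge $e$ of $T$, exactly two arcs of $C$ join the two components of $T-e$. Extend $e$ to a maximal path $P$ of $T$ whose interior vertices have degree 2 and are not on $C$. Each of its ends $p,q$ lies on $C$ or has degree at least 3.

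Take a tight cut separating $p$ from $q$. Suppose $V(C)$ lies on one side, say that of $q$. Then $p$ has degree at least 3 in $T$. Three branches of $T$ give three arc-disjoint dipaths from $p$ to $V(C)$, which is impossible.

So $C$ and $H$ each have exactly two arcs in the cut. Some block on $P$ crosses the cut, and hence no other block does. The cut therefore partitions $V(C)$ as $T-e$ does. This proves the claim.

Suppose $x\in V(C)$ is not a leaf of $T$. Let $x^+$ be its successor on $C$, and let $e$ be the edge of $T$ at $x$ leading towards $x^+$. Let $W$ be the vertex set of the component of $H-x$ containing $x^+$. One of the two arcs in the claim is $xx^+$. So at most one arc of $D$ joins $W$ to the nonempty set $V(D)-W-x$, contradicting $(*)$.

Thus $V(C)$ is the set of leaves. By the claim, the leaves of each branch at a vertex form an interval of $C$. Ordering the edges at each vertex according to these intervals gives the required embedding.

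**Step 3: parities.**

Arbitrary proper colourings of the blocks combine, after suitable flips, into a proper colouring of $H$. By (C1), all leaves then have the same colour.

Each edge of $T$ lies on a leaf-to-leaf path. Varying the colouring of one block therefore shows that its two terminals either always have equal colours or always have different colours. Call the block, and its edge, *even* or *odd* accordingly. Every leaf-to-leaf path has an even number of odd edges.

**Step 4: choosing $C$.**

An *odd piece* is a 2-connected proper subdigraph $I$ on at least three vertices that is a union of cells and has two vertices $x,y$ such that:

* no other vertex of $I$ is incident with an arc outside $I$;
* every proper colouring of $I$ gives $x$ and $y$ different colours.

Every odd block in Step 3 is a digon or an odd piece.

Suppose there is no odd piece. If all cells are digons, then $D$ is symmetric and critical, hence a symmetric odd cycle, and we are done. Otherwise choose a cell $C$ of length at least 3. All its odd blocks are digons.

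Now suppose there is an odd piece. Choose one, $I$, with fewest arcs, and let $J$ be the digraph formed by the arcs outside $I$. It is a union of cells. As $D$ is 2-connected, each component of $J$ contains both $x$ and $y$, so $J$ is connected. Every proper colouring of $J$ gives $x$ and $y$ equal colours. Otherwise it would combine with a proper colouring of $I$ to colour $D$ properly.

A tight cut separating $x$ from $y$ has two arcs in $J$ and two in $I$. The latter two lie in one cell $C\subseteq I$. This cell is not a digon, since $I$ would then have a cutvertex. Apply Steps 1–3 to $C$.

The vertices $x,y$ lie in different components of $I-A(C)$. Hence each block of $H$ lies in $J$ or in $I-A(C)$, and $x,y$ are terminals. The blocks in $J$ form a subtree of $T$. A vertex of this subtree other than $x,y$ is outside $I$, so it is not a leaf of $T$ and all its edges belong to the subtree. The subtree is therefore a path from $x$ to $y$ whose interior vertices have degree 2 in $T$.

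Replace this path by a single even edge carrying $J$. This preserves the parity condition. Every remaining block is a proper subdigraph of $I$, so the odd ones are digons by the minimality of $I$.

**Step 5: the factors.**

In either case of Step 4, we have a plane tree with at least three leaves, whose odd edges carry digons. Let $pq$ be an even edge carrying a subdigraph $B$, which is either a block or the chain of blocks $J$.

The digraph $B+[p,q]$ is connected and balanced, has no cutvertex, and has no proper colouring. The vertices $p,q$ lie in the same component of the balanced digraph $D-A(B)$, since both are connected to $C$ there. An Euler tour of that component splits into a trail from $p$ to $q$ and a trail from $q$ to $p$. Shortcutting them gives $\lambda(B+[p,q])\le2$.

By Lemma 2, $B+[p,q]$ is extremal. It has fewer vertices than $D$, so it lies in $\mathcal H_2$ by induction. Thus $D$ is a 2-Hajós tree join of members of $\mathcal H_2$.

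### Every member of $\mathcal H_2$ is extremal

Symmetric odd cycles are extremal, and (F2) handles directed Hajós joins. Let $D$ be a 2-Hajós tree join with tree $T$, added cycle $C$ and extremal factors $D_{pq}$. It is connected and balanced. We check the other hypotheses of Lemma 2.

Every proper colouring of $D_{pq}-[p,q]$ gives $p$ and $q$ equal colours. By the parity condition, a proper colouring of $D-A(C)$ makes $C$ monochromatic. So $D$ has no proper colouring.

Add a digon on every edge of $T$ to $D-A(C)$. The blocks of the result are the $D_{pq}$ and doubled digons, so it has $\lambda\le2$. Walking around the plane tree partitions the added arcs into dipaths from each leaf to the next. Shortcutting these dipaths gives $D$. Hence $\lambda(D)\le2$.

Finally, delete a vertex $z$. Since the factors are 2-connected, every remaining vertex is still connected to a vertex of $T$. Every remaining vertex of $T$ is connected to a leaf by moving away from $z$, and $C-z$ is connected. So $D$ has no cutvertex, and it is extremal.

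The second sentence of Theorem A follows because $\vec\chi(D)$ is the maximum of $\vec\chi$ over the blocks of the strong components, and these blocks are strong. ∎

## 7. Remarks

**Mixed tree joins are necessary.** The conjecture in [1, §4.8] allows only directed Hajós joins and tree joins whose edges are all odd or all even.

Start with a symmetric triangle. Replace each digon $[x,y]$ by a new directed cycle $p_1p_2p_3p_4$ and the digons $[x,p_1]$, $[x,p_2]$, $[y,p_3]$, $[y,p_4]$. Each replacement is a 2-Hajós tree join, so the resulting 15-vertex digraph is extremal.

It is not an all-odd tree join, because its arcs outside digons form three disjoint cycles. An all-even tree join or a directed Hajós join of extremal digraphs has two adjacent vertices that each lie in a 2-vertex cut. In our example, the underlying graph of each gadget plus the edge $xy$ is a 3-connected prism. So only the three original vertices lie in 2-vertex cuts, and they are pairwise non-adjacent. Hence this digraph is outside the class proposed in [1].

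**What remains open.** For bounded clique number, $\vec P_5$ is now the only undecided directed path. In the triangle-free case, the undecided directed paths are $\vec P_7$, $\vec P_8$ and $\vec P_9$.

## References

1. G. Aubian, *Colouring digraphs*, PhD thesis, arXiv:2307.08661.
2. P. Aboulker, G. Aubian, P. Charbit, *Digraph colouring and arc-connectivity*, arXiv:2304.04690.
3. P. Aboulker, G. Aubian, P. Charbit, S. Thomassé, *$(\vec P_6$, triangle)-free digraphs have bounded dichromatic number*, Electron. J. Combin. 31(4) (2024), P4.60.
4. P. Aboulker, P. Charbit, R. Naserasr, *Extension of Gyárfás–Sumner conjecture to digraphs*, Electron. J. Combin. 28(2) (2021), P2.27.
5. G. Aubian, L. Kuffner, *(Claw, $\vec C_3$)-free digraphs with unbounded dichromatic number*, arXiv:2602.08736.
6. J. Bang-Jensen, T. Bellitto, T. Schweser, M. Stiebitz, *Hajós and Ore constructions for digraphs*, Electron. J. Combin. 27(1) (2020), P1.63.
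7. A. Carbonero, P. Hompe, B. Moore, S. Spirkl, *A counterexample to a conjecture about triangle-free induced subgraphs of graphs with large chromatic number*, J. Combin. Theory Ser. B 158 (2023).
8. M. Chudnovsky, A. Scott, P. Seymour, *Induced subgraphs of graphs with large chromatic number. XI. Orientations*, European J. Combin. 76 (2019), 53–61.
9. L. Cook, T. Masařík, M. Pilipczuk, A. Reinald, U. Souza, *Proving a directed analogue of the Gyárfás–Sumner conjecture for orientations of $P_4$*, arXiv:2209.06171.
10. H. Kierstead, W. Trotter, *Colorful induced subgraphs*, Discrete Math. 101 (1992).
11. R. Mahmoud, A. Prazyan, S. M. K. Ratul, *Dichromatic bounds for triangle-free digraphs forbidding orientations of 5-vertex trees*, arXiv:2612.11938.
12. V. Neumann-Lara, *The dichromatic number of a digraph*, J. Combin. Theory Ser. B 33 (1982), 265–270.
13. T. Schweser, M. Stiebitz, B. Toft, *Coloring hypergraphs of low connectivity*, arXiv:1806.08567.
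14. J. Yue, *Three-critical hypergraphs of maximum local edge connectivity two*, arXiv:2611.07856.
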